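# Strong spin splitting and negative magnetoresistance in A₃B₅ quantum wells beyond the diffusion approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interference correction to the conductivity of a [001] quantum well is derived for an arbitrary angular dependence of scattering and arbitrary Rashba and Dresselhaus terms. When the difference of the linear terms and the cubic term are small compared with the collision rate, the spin-dependent part of the correction is given by the Pikus–Pikus operator with two renormalized constants. We prove an error bound that is uniform in the magnetic field and in the sum of the linear terms, so the spin may turn many times between collisions. When this sum is the dominant splitting, the spin-dependent part reduces to three digamma functions. Increasing the two linear terms together then weakens the spin-orbit correction monotonically, for any scattering law, and finally removes even the antilocalization caused by the cubic term. The best cancellation no longer occurs at equal linear terms.

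---

Two mechanisms lift the spin degeneracy of the conduction band in an A₃B₅ quantum well: the absence of an inversion center in the crystal [1] and the asymmetry of the well [2]. For growth along [001] they add to the kinetic energy the term $\boldsymbol\sigma\cdot\boldsymbol\Omega$, where [3,4]

$$
\begin{aligned}
\Omega_x&=-\Omega_1^{(1)}\cos\theta+\Omega_1^{(2)}\sin\theta-\Omega_3\cos3\theta,\\
\Omega_y&=\Omega_1^{(1)}\sin\theta-\Omega_1^{(2)}\cos\theta-\Omega_3\sin3\theta .
\end{aligned}\tag{1}
$$

Here $\theta$ is the angle between $\mathbf k$ and [100], and $\hbar=1$ outside the final formulas. The linear Dresselhaus, Rashba and cubic terms are $\Omega_1^{(1)}=\gamma k(\langle k_z^2\rangle-k^2/4)$, $\Omega_1^{(2)}=\alpha k$ and $\Omega_3=\gamma k^3/4$.

We turn the axes by $45^\circ$, so that $\phi=\theta+\pi/4$, and reverse both in-plane spin axes. Then

$$
\Omega_x=\Omega_-\sin\phi+\Omega_3\sin3\phi,\qquad
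\Omega_y=\Omega_+\cos\phi-\Omega_3\cos3\phi, \tag{2}
$$

with $\Omega_\pm=\Omega_1^{(1)}\pm\Omega_1^{(2)}$. Interchanging $[110]$ and $[1\bar10]$ changes the sign of $\Omega_1^{(2)}$, so we may suppose that the two linear terms have the same sign and that $\Omega_+>0$.

Scattering by an angle $\vartheta$ has a rate $W(\vartheta)$, which we take to be even, continuous and positive. It defines the times

$$
\frac1{\tau_0}=\int W\,d\vartheta,\qquad
\frac1{\tau_j}=\int W\,(1-\cos j\vartheta)\,d\vartheta\quad(j\ge1) \tag{3}
$$

and the diffusion coefficient $D=v^2\tau_1/2$, where $v$ is the Fermi velocity.

Pikus and Pikus [4], extending Ref. [3], found that the three terms of Eq. (1) do not contribute additively to the negative magnetoresistance. At $\Omega_-=\Omega_3=0$ the spin splitting drops out altogether. Weigele et al. [5] later obtained a digamma formula near this point, and Ref. [6] gives an approximate closed form for other ratios of the couplings. All these theories use the diffusion approximation. They need $\Omega_+\tau_1\ll1$ and a field $B$ well below the transport field $B_{tr}=\hbar c/2ev^2\tau_1^2$.

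The restriction on $B$ was removed for spinless electrons in Refs. [7,8], and for Dirac fermions, whose scattering is angle dependent, in Ref. [9]. Golub [10] and Glazov and Golub [11] included an arbitrary spin splitting, but for isotropic scattering only. With both linear terms present their expression requires the numerical inversion of an infinite matrix. They suggested that at $\Omega_-=0$ the result is largely that of the cubic term alone. Further work at arbitrary $\Omega\tau$ treats the Cooperon [12] and spin dynamics [13].

In this paper we extend the nondiffusive theory to any $W(\vartheta)$. We then reduce it, with a proved error bound, to the operator of Ref. [4] with renormalized constants, for all $B$ and all $\Omega_+\tau_1$. The outcome is that a large $\Omega_+$ is not harmless when $\Omega_-$ or $\Omega_3$ is present: it suppresses their effect.

We use the usual model: Born scattering, $k_Fv\tau_0\gg1$, a splitting small compared with the Fermi energy, a classically weak perpendicular field, and a dephasing rate $p=1/\tau_\varphi$. Let $\mathbf n=(\cos\phi,\sin\phi)$ and $\mathbf q=-i\nabla+2e\mathbf A/c$. The eigenvalues of $Dq^2$ are $\delta(N+\tfrac12)$, where $\delta=4eBD/\hbar c$.

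We also write $W$ for convolution with $W(\vartheta)$. The collision operator $K=1/\tau_0-W$ vanishes on constants and equals $1/\tau_j$ on $\cos j\phi$ and $\sin j\phi$. For a pair in the triplet state, with spin-1 matrices $\mathbf J$, the free and the full propagators are

$$
\Pi=\Big(p+\frac1{\tau_0}+iv\,\mathbf n\cdot\mathbf q+2i\,\boldsymbol\Omega\cdot\mathbf J\Big)^{-1},\qquad
R=(\Pi^{-1}-W)^{-1}. \tag{4}
$$

For the singlet the term with $\mathbf J$ is absent. Paths with at least three straight segments are described by $\mathcal C=R-\Pi-\Pi W\Pi$. Diagrams with fewer segments add at most a constant, independent of $B$ and $\boldsymbol\Omega$, and are omitted as in Refs. [8,11].

The conductivity along a unit vector $\mathbf a$ is given by the three standard diagrams [8]. The ladder correction turns the velocity vertex into $\chi/\tau_0$, with $\chi=v\tau_1\,\mathbf n\cdot\mathbf a$. Since $\chi$ has no spin structure,

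$$G^R(\chi/\tau_0)G^A=i\chi\,(G^R-G^A).$$

Integration over $|\mathbf k|$ converts a pair $G^R\otimes G^A$ into $\Pi$ times the density of states, and pairs of equal type into zero. An impurity line is $W$ divided by the density of states.

In the maximally crossed diagram the two vertices carry opposite momenta and give $-\chi^2(G^R\otimes G^A+G^A\otimes G^R)$. This attaches one segment $\Pi$ to either end of the ladder. The contribution is $-(e^2/2\pi)\,\mathrm{tr}\,(\chi^2W+W\chi^2)I\mathcal C$, where $I$ reverses $\mathbf n$, and $\mathrm{tr}$ is the trace over angle, spin and position per unit area.

In each of the two diagrams with an extra impurity line, only one term of each vertex survives. Segments are attached to both ends, and the extra line closes the loop. Each diagram gives $+(e^2/2\pi)\,\mathrm{tr}\,\chi W\chi I\mathcal C$.

The spin indices are contracted crosswise, so the triplet and singlet enter with opposite signs. The sum is

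$$
\Delta\sigma=-\frac{e^2}{2\pi\hbar}\big(\mathrm{tr}\,M\mathcal C_{\rm t}-\mathrm{tr}\,M\mathcal C_{\rm s}\big),\qquad
M(\phi,\phi'+\pi)=W(\phi-\phi')\,[\chi(\phi)-\chi(\phi')]^2 . \tag{5}
$$

For constant $W$, averaged over $\mathbf a$, this reproduces the backscattering and nonbackscattering terms of Ref. [11]. We denote its value at $\boldsymbol\Omega=0$ by $\Delta\sigma_0(B)$. If $P$ is the projector on angle-independent functions, then $PMP=2DP$.

Equation (5) settles when the cancellation is exact. Expanding in collisions gives a sum over closed polygons,

$$
\Delta\sigma=-\frac{e^2}{2\pi\hbar}\int d\mu\;e^{-pT}\cos\Theta\;(\mathrm{Sp}\,O-1). \tag{6}
$$

Here $T$ is the duration of the loop, $\Theta$ its magnetic phase, and $O$ the $3\times3$ matrix of the spin rotation around it. The weight $d\mu$ is nonnegative and does not depend on $B$ or $\boldsymbol\Omega$. Hence $\Delta\sigma\ge\Delta\sigma_0$ at $B=0$.

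Equality requires $O=1$ on almost all triangles, and by continuity on all of them. Take a small right triangle with legs along the axes and hypotenuse along $\mathbf n$. First order in its size gives $\boldsymbol\Omega(\mathbf n)=n_x\boldsymbol\Omega(\hat x)+n_y\boldsymbol\Omega(\hat y)$, and second order gives $\boldsymbol\Omega(\hat x)\times\boldsymbol\Omega(\hat y)=0$. For Eq. (2) this means $\Omega_3=\Omega_-=0$. Conversely, at this point $O=1$ on every loop [4,11]. It is therefore the only point of exact cancellation, for any $W$.

We now state the main result. Define renormalized times $t_j$, a number $r$ and a shifted mismatch $\tilde\Omega$ by

$$
\frac1{t_j}=\frac1{\tau_j}+\Omega_+^2\,t_{j+1},\qquad
r=\Omega_+^2t_2t_3,\qquad
\tilde\Omega=\Omega_--r\Omega_3 . \tag{7}
$$

The recursion defines $t_j$ as a convergent continued fraction with positive terms. It implies $0<t_j\le\tau_j$ and $1-r=t_2/\tau_2>0$. Next introduce the operator

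$$
\mathcal H=D(q_x+QJ_y)^2+D(q_y+\tilde QJ_x)^2+\Gamma_3J_y^2+\tilde\Gamma_3J_x^2, \tag{8}
$$

$$
Q=\frac{2\Omega_+}{v},\qquad
\tilde Q=\frac{2\tilde\Omega}{v}\sqrt{\frac{t_1}{\tau_1}},\qquad
\Gamma_3=2\Omega_3^2\tau_3,\qquad
\tilde\Gamma_3=2(1-r)\Omega_3^2t_3 .
$$

For $\Omega_+\tau_j\ll1$ one has $t_j\to\tau_j$ and $r\to0$, and $\mathcal H$ becomes the triplet operator of Ref. [4] in the turned axes. Let $E_{mN}$ be its eigenvalues, arranged in increasing order in groups of three, $m=-1,0,1$.

Suppose that $\tau_\varphi\ge\tau_1$ and that

$$
\kappa\equiv(\Omega_-^2+\Omega_3^2)\,\tau_1\tau_\varphi\le\kappa_0,
$$

where $\kappa_0$ is any fixed number. Then

$$
\Delta\sigma=\Delta\sigma_0(B)+\frac{e^2\delta}{4\pi^2\hbar}\sum_{N,m}\left[\frac1{p+\delta(N+\frac12)}-\frac1{p+E_{mN}}\right]+\frac{e^2}{\hbar}\,\mathcal R, \tag{9}
$$

$$
|\mathcal R|\le C\kappa\,(\tau_1/\tau_\varphi)^{1/2}.
$$

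The constant $C$ depends only on $\kappa_0$ and on the shape of $W$. It does not depend on $B$, $\Omega_+$ or $\mathbf a$. The sum converges absolutely because $E_{mN}-\delta N=O(N^{1/2})$.

The eigenvalues are not needed when $\Omega_+$ dominates. With $\psi$ the digamma function,

$$
\Delta\sigma=\Delta\sigma_0(B)+\frac{e^2}{4\pi^2\hbar}\left[\psi\Big(\frac12+\frac{p+\Gamma_0}{\delta}\Big)+2\psi\Big(\frac12+\frac{p+\Gamma_1}{\delta}\Big)-3\psi\Big(\frac12+\frac p\delta\Big)\right]+\frac{e^2}{\hbar}\,\mathcal R', \tag{10}
$$

$$
\Gamma_0=2(\Omega_--r\Omega_3)^2\,t_1+2(1-r)\,\Omega_3^2\,t_3,\qquad
\Gamma_1=\tfrac12\Gamma_0+\Gamma_3, \tag{11}
$$

$$
|\mathcal R'|\le C\kappa\left[(\tau_1/\tau_\varphi)^{1/2}+(\Omega_+^2\tau_1\tau_\varphi)^{-1/2}\right].
$$

The formula of Ref. [5] is the limit $\Omega_+\tau_1\ll1$, $B\ll B_{tr}$ of Eq. (10).

To prove Eqs. (9) and (10) we first compare $R$ with $(p+\mathcal H)^{-1}$ in operator norm, then pass to the traces, and finally integrate over $p$. The first step uses the corrector method of transport and homogenization theory [14].

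We set $v=\tau_1=1$, although we display these factors where they help. The sign $\lesssim$ means inequality up to a constant of the same kind as $C$. Angular brackets denote the average over $\phi$.

Put $\varepsilon^2=\Omega_-^2+\Omega_3^2$, and multiply $\Omega_-$ and $\Omega_3$ by an auxiliary factor $\lambda$. The estimates will be made in two cases:

- $\lambda=1$, with $\varepsilon^2\le\kappa_0p$;
- complex $\lambda$ with $|\lambda|\varepsilon\le c_0\sqrt p$, where $c_0$ is a small constant depending on $W$.

In both cases the scaled couplings are $\lesssim\sqrt p$. Until stated otherwise, $p\le1$.

The term $\Omega_+$ is removed by the well-known local spin rotation $e^{iQxJ_y}$ [15], which changes neither norms nor traces. It turns $q_x+QJ_y$ into $q_x$. It turns $J_x$ into $S=S_++S_-$, where $S_\pm\propto e^{\pm iQx}$ raise and lower $J_y$. Thus

$$[q_x,S_\pm]=\pm QS_\pm,\qquad [q_y,S_\pm]=0 .$$

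In this frame

$$
\begin{aligned}
R^{-1}&=p+K+iv\,\mathbf n\cdot\mathbf q+iU,\qquad U=u_xS+u_yJ_y,\\
\mathcal H&=Dq^2+2D\tilde Q\,Sq_y+\Gamma_0S^2+\Gamma_3J_y^2,
\end{aligned}\tag{12}
$$

with $u_x=2\Omega_-\sin\phi+2\Omega_3\sin3\phi$ and $u_y=-2\Omega_3\cos3\phi$. At $\lambda=0$ the triplet is three copies of the spinless problem.

Let $K_{\min}=\inf_j\tau_j^{-1}>0$. For any function $F$,

$$
\mathrm{Re}\,(F,R^{-1}F)\ge\tfrac12\big(p\|F\|^2+K_{\min}\|(1-P)F\|^2\big).
$$

For real $\lambda$ this is immediate. For complex $\lambda$ it holds because $PUP=0$, so that $|(F,UF)|\lesssim c_0\sqrt p\,\|F\|\,\|(1-P)F\|$. The same inequality holds for the adjoint, and therefore

$$
\|R\|\lesssim p^{-1},\qquad \|R(1-P)\|\lesssim p^{-1/2}. \tag{13}
$$

Similarly, $R_1=(p+\mathcal H)^{-1}$ and its adjoint obey

$$
\|R_1\|\lesssim p^{-1},\qquad \|q_iR_1\|\lesssim p^{-1/2},\qquad \|q_iq_jR_1\|\lesssim1 . \tag{14}
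$$

For real $\lambda$ the first two bounds follow from Eq. (8), which is a sum of squares. For complex $\lambda$ they follow because $\mathcal H-Dq^2$ is a small perturbation of the quadratic form $p+Dq^2$. Equation (12) then bounds $q^2R_1$. Finally, $\|q_iq_jF\|\lesssim\|q^2F\|$ at any $B$, as is seen by expressing $q_i$ through the Landau ladder operators.

We need the solutions of $(K\pm2i\Omega_+\cos\phi)\,g_\pm=u_x$. They are sine series, on which $K\ge K_{\min}$. Hence $\langle|g_\pm|^2\rangle\lesssim p$ for every $\Omega_+$. For $g_+=\sum_jg_j\sin j\phi$ the equations read

$$
g_j/\tau_j+i\Omega_+(g_{j-1}+g_{j+1})=u_j,\qquad g_0=0, \tag{15}
$$

where $u_1=2\Omega_-$, $u_3=2\Omega_3$, and the other $u_j$ vanish. Elimination from large $j$ downward gives

$$
g_j=-i\Omega_+t_jg_{j-1}\ \ (j\ge4),\qquad
g_3=t_3(u_3-i\Omega_+g_2),\qquad
g_2=-i\Omega_+t_2(g_1+t_3u_3).
$$

It follows that $g_1=2t_1\tilde\Omega$ and $g_3=2(1-r)t_3\Omega_3-rg_1$. The coefficients of $g_-$ with odd $j$ are the same. Therefore

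$$
\langle g_\pm\sin\phi\rangle=t_1\tilde\Omega,\qquad \langle u_xg_\pm\rangle=\Gamma_0 . \tag{16}
$$

Now take an angle-independent source $f$ of unit norm, and put

$$
F=R_1f,\qquad F_1=-iGF,\qquad
G=v\tau_1\,\mathbf n\cdot\mathbf q+\tau_3u_yJ_y+g_+S_++g_-S_- .
$$

Apply $R^{-1}$ to $F+F_1$, and move $\mathbf n\cdot\mathbf q$ to the right of $S_\pm$. By the equations for $g_\pm$, the commutators together with $KF_1$ cancel $i(v\,\mathbf n\cdot\mathbf q+U)F$. What remains is

$$
R^{-1}(F+F_1)=pF+pF_1+ZF,\qquad Z=vG\,\mathbf n\cdot\mathbf q+UG . \tag{17}
$$

By Eq. (14), $\|F_1\|\lesssim p^{-1/2}$ and $\|ZF\|\lesssim1$. Using Eq. (16) and the orthogonality of the angular harmonics,

$$
\langle Z\rangle=Dq^2+v(\tau_1\Omega_-+t_1\tilde\Omega)\,Sq_y+\Gamma_0S^2+\Gamma_3J_y^2=\mathcal H+\eta\,Sq_y, \tag{18}
$$

$$
\eta=v\left[\tau_1r\Omega_3+(\sqrt{\tau_1}-\sqrt{t_1})^2\,\tilde\Omega\right].
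$$

Equation (7) shows that $|\eta|\lesssim\sqrt p\,\min(1,Q^2)$.

The term with $\eta$ oscillates in space and is removed by a second correction,

$$
F_2=-\frac{\eta}{DQ^2}\sum_\pm(1\mp iv\tau_1Q\cos\phi)\,S_\pm q_yF .
$$

Its coefficients are $\lesssim\sqrt p$ for all $Q$, so $\|F_2\|\lesssim1$. The identity

$$(K\pm ivQ\cos\phi)(1\mp iv\tau_1Q\cos\phi)=DQ^2(1+\cos2\phi)$$

and Eq. (14) give $R^{-1}F_2=-\eta(1+\cos2\phi)Sq_yF+O(\sqrt p)$. Adding this to Eq. (17), we obtain

$$
R^{-1}(F+F_1+F_2)=f+\big(Z-\langle Z\rangle-\eta\cos2\phi\,Sq_y\big)F+O(\sqrt p).
$$

The middle term has norm $\lesssim1$ and zero angular mean. Applying $R$ and using Eq. (13), we find $\|Rf-F\|\lesssim p^{-1/2}$. Sources with zero angular mean are covered by Eq. (13) directly. Hence

$$
\|R-R_1P\|\lesssim p^{-1/2}, \tag{19}
$$

uniformly in $B$ and $\Omega_+$.

We turn to the traces. Write $\|A\|_2^2=\mathrm{tr}\,A^\dagger A$. A trace of a product is bounded by the norms $\|\cdot\|_2$ of any two factors times the operator norms of the others. Each Landau level has $\delta/4\pi D$ states per unit area, and $\delta\sum_N[p+\delta(N+\frac12)]^{-2}\le1/p$. Together with Eq. (14), this gives $\|R_1\|_2\lesssim p^{-1/2}$.

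Separate the paths with few collisions:

$$
R=R_<+R_>,\qquad R_<=\sum_{k=0}^3\Pi(W\Pi)^k,\qquad R_>=(\Pi W)^2R\,(W\Pi)^2 .
$$

Clearly $\|R_<\|\lesssim1$. In real space the kernels of $\Pi$, $\Pi^2$ and $\Pi^3$ are majorized by a constant times the spinless zero-field kernel of $\Pi_a=(a+i\mathbf n\cdot\mathbf q)^{-1}$, with $a=1/4\tau_0$. The kernels of $W$ and $M$ are majorized by constants. Moreover,

$$\langle\Pi_a\rangle=a\langle|\Pi_a|^2\rangle=(a^2+q^2)^{-1/2}.$$

Since $\int d^2q\,(a^2+q^2)^{-3/2}$ converges, $\|(\Pi W)^2\|_2$ and $\|(W\Pi)^2\|_2$ are $\lesssim1$. For the same reason, the trace with $M$ of any fixed chain containing at least two collisions is $\lesssim1$. Writing $R=R_1P+(R-R_1P)$ inside $R_>$ and using Eq. (19), we also get $\|R_>\|_2\lesssim p^{-1/2}$.

Now expand $\partial_p^2\mathcal C=2(R_<+R_>)^3-\partial_p^2(\Pi+\Pi W\Pi)$ and take the trace with $M$. There are three kinds of terms:

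- Those without $R_>$ leave finitely many chains with at least two collisions, and contribute $\lesssim1$.
- Those with one or two factors $R_>$ contribute $\lesssim p^{-1}$.
- In the term $R_>^3$ we replace the factors by $R_1P$ one at a time. Each replacement costs $\lesssim p^{-1/2}\cdot p^{-1}$.

Since $PMP=2DP$, we conclude that

$$
\Lambda(p,\lambda)\equiv\partial_p^2\,\mathrm{tr}\,M\mathcal C_{\rm t}-4D\,\mathrm{tr}\,R_1^3
\qquad\text{obeys}\qquad|\Lambda|\lesssim p^{-3/2}. \tag{20}
$$

This bound also holds for $p\ge1$, where each term is separately $\lesssim p^{-2}$. For the second term this follows from Eq. (14), which is valid for all $p$. For the first we use the loop sum of Eq. (6). Even for complex $\lambda$ one has $\|O\|\le e^{pT/2}$, so

$$
|\partial_p^2\,\mathrm{tr}\,M\mathcal C_{\rm t}|\lesssim\int d\mu\,T^2e^{-pT/2}\lesssim p^{-2}\int d\mu\,e^{-T/4}.
$$

The last integral is the spinless zero-field trace at $p=1/4$, which is finite by the preceding estimates.

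The function $\Lambda(p,\lambda)-\Lambda(p,0)$ is analytic in the disc $|\lambda|<c_0\sqrt p/\varepsilon$. It has a double zero at $\lambda=0$, because there the propagators are scalar in spin, while $S$ and $J_y$ are traceless. The Schwarz lemma gives

$$
|\Lambda(p,1)-\Lambda(p,0)|\lesssim\varepsilon^2p^{-5/2}. \tag{21}
$$

If the disc does not contain $\lambda=1$, then $p\lesssim\varepsilon^2$, and Eq. (21) follows from Eq. (20) directly.

By Eqs. (5) and (9), $\partial_p^2\mathcal R=-[\Lambda(p,1)-\Lambda(p,0)]/2\pi$. Both $\mathcal R$ and $\partial_p\mathcal R$ vanish as $p\to\infty$. The condition $\varepsilon^2\le\kappa_0p$ is preserved as $p$ grows. Integrating twice,

$$
|\mathcal R|\lesssim\int_p^\infty p'\,\varepsilon^2\,p'^{-5/2}\,dp'=2\varepsilon^2p^{-1/2}=2\kappa\sqrt p .
$$

This proves Eq. (9).

To obtain Eq. (10), note that $S_+S_-+S_-S_+=1-J_y^2/2$. The part of $\mathcal H$ that does not oscillate with $x$ is therefore

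$$
\bar{\mathcal H}=Dq^2+\Gamma_0(1-J_y^2/2)+\Gamma_3J_y^2 .
$$

Its eigenvalues are $\delta(N+\frac12)+\Gamma_{|m|}$, and summation over $N$ gives the digamma functions.

The remainder $\mathcal H-\bar{\mathcal H}$ consists of $V_{\pm1}=2D\tilde QS_\pm q_y$ and $V_{\pm2}=\Gamma_0S_\pm^2$, which satisfy $[q_x,V_k]=kQV_k$. The resolvent $R_2=(p+\bar{\mathcal H})^{-1}$ also obeys Eq. (14). Hence

$$
\|R_1V_kR_2\|=\frac{\|R_1q_xV_kR_2-R_1V_kq_xR_2\|}{|k|Q}\lesssim\frac{p^{-1/2}}{Q}.
$$

It follows that $|\mathrm{tr}(R_1^3-R_2^3)|\lesssim p^{-3/2}/Q$. This is Eq. (20) with an extra factor $1/Q$, and the same Schwarz lemma and integration add $\kappa\sqrt p/Q$ to the error. The proof is complete.

We now discuss what Eq. (10) predicts. At fixed $\Omega_-$ and $\Omega_3$, its spin-dependent part depends on $\Omega_+$ only through $\Gamma_0$, and it increases with $\Gamma_0$ at every $B$. Eliminating the even harmonics from Eq. (15) gives

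$$
\Gamma_0=\tfrac12\,u^{T}\big(K_{\rm o}+\Omega_+^2\,A^{T}K_{\rm e}^{-1}A\big)^{-1}u . \tag{22}
$$

Here $u=(u_1,u_3,0,\dots)$, the matrices $K_{\rm o}$ and $K_{\rm e}$ are diagonal with entries $1/\tau_j$ for odd and even $j$, and $(Ag)_{2j}=g_{2j-1}+g_{2j+1}$. The matrix $A$ annihilates no nonzero square-summable vector. Unless $\Omega_-=\Omega_3=0$, the rate $\Gamma_0$ therefore decreases strictly with $\Omega_+$, for every scattering law. Adding equal Rashba and Dresselhaus terms brings the conductivity closer to its spinless value.

For isotropic scattering with time $\tau$, Eq. (7) is solved by

$$
t_j=\frac{2\tau}{1+s},\qquad r=\frac{s-1}{s+1},\qquad s=\sqrt{1+4\Omega_+^2\tau^2}. \tag{23}
$$

For general $W$ one has $\Omega_+t_j\to1$ and $r\to1$ as $\Omega_+\to\infty$. To see this, note that the continued fraction is monotonic in each entry and that $\tau_j\to\tau_0$. Its tail is thus enclosed between two fractions of period two, whose limits are arbitrarily close to $1/\Omega_+$. The relation $\Omega_+^2t_jt_{j+1}=1-t_j/\tau_j$ carries the result down to all $j$.

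For $\Omega_-\ne\Omega_3$ we obtain the law

$$
\Gamma_0\simeq2(\Omega_--\Omega_3)^2/\Omega_+, \tag{24}
$$

which does not involve scattering at all. In particular, at $\Omega_3=0$ the range of mismatch in which the splitting is invisible, $\Gamma_0\tau_\varphi\ll1$, is wider than in the diffusion theory by the factor $(\Omega_+\tau_1)^{1/2}$.

The mismatch that gives the best cancellation is also shifted. By Eq. (11) it is $\Omega_-=r\Omega_3$, that is,

$$
\alpha=\gamma\Big[\langle k_z^2\rangle-\frac{1+r}{4}\,k_F^2\Big],\qquad
\Gamma_0^{\min}=\frac{2r\,\Omega_3^2}{\Omega_+^2\tau_2}. \tag{25}
$$

The usual condition corresponds to $r=0$.

These results have a simple explanation. In the rotating frame the field $u_x$ turns at the frequency $2\Omega_+\cos\phi$. When many turns fit between collisions it averages out, much as an external field quenches D'yakonov–Perel' relaxation [16]. Only electrons moving with $\cos\phi\approx0$ escape the averaging, and for them the splitting is $\Omega_--\Omega_3$. The longitudinal field $u_y$ does not turn, so $\Gamma_3$ is unchanged. But $u_y$ does not act on the $m=0$ triplet, which can therefore compensate the singlet.

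The sign of the magnetoresistance can be found explicitly. For $B\ll B_{tr}$ we insert the standard form of $\Delta\sigma_0$ [17] into Eq. (10) and use the integral representation of $\psi$:

$$
\Delta\sigma(B)-\Delta\sigma(0)=\frac{e^2\delta^2}{16\pi^2\hbar}\int_0^\infty T\,e^{-pT}\,w(T)\,h(\delta T/2)\,dT, \tag{26}
$$

$$
w(T)=e^{-\Gamma_0T}+2e^{-\Gamma_1T}-1,\qquad
h(z)=\frac{1-z/\sinh z}{z^2}=2\sum_{k\ge1}\frac{(-1)^{k+1}}{z^2+\pi^2k^2}.
$$

The function $h$ is positive and decreasing. The function $w$ changes sign once, from plus to minus, at some $T_*$. The integral is therefore at least $h(\delta T_*/2)\int Te^{-pT}w\,dT$, with equality as $\delta\to0$. Consequently Eq. (26) is negative at some field, which is antilocalization, if and only if

$$
\frac1{(1+\Gamma_0\tau_\varphi)^2}+\frac2{(1+\Gamma_1\tau_\varphi)^2}<1 . \tag{27}
$$

Since $\Gamma_0\to0$ as $\Omega_+$ grows, this inequality eventually fails for any given $\Omega_-$, $\Omega_3$ and $\tau_\varphi$. The magnetoconductivity is then that of ordinary weak localization with the dephasing rate $1/\tau_\varphi+\Gamma_3$. Thus the case $\Omega_-=0$ cannot be modeled by the cubic term alone once $\Omega_+\tau_1\gtrsim1$.

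Moderate values of $\Omega_+\tau$ suffice. Take isotropic scattering with $\Omega_+\tau=\sqrt2$ and $\Gamma_3\tau_\varphi=1$.

- In the formula of Ref. [5], $\Gamma_0\ge\Gamma_3$. The left side of Eq. (27) is then at most $0.57$, which means antilocalization at every mismatch.
- Equation (23) gives $r=1/2$ and $t_j=\tau/2$. At $\Omega_-=\Omega_3/2$ one has $\Gamma_0=\Gamma_3/4$, and the left side is $(4/5)^2+2(8/17)^2\approx1.08$.

The low-field magnetoresistance at this mismatch has the opposite sign to the diffusive prediction.

This regime is accessible. As an illustration, a GaAs well with both linear coefficients equal to 2 meV Å, a density of $6\times10^{11}\ \mathrm{cm^{-2}}$ and a mobility of $3\times10^5\ \mathrm{cm^2/V\,s}$ has $\Omega_+\tau_1\approx1.3$. The scattering law matters here. At small $\Omega_+$ one has $r\simeq\Omega_+^2\tau_1^2$ for isotropic scattering, but $r\simeq\Omega_+^2\tau_1^2/36$ for small-angle scattering, where $\tau_j\simeq\tau_1/j^2$.

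There is also a direct experimental test. A fit with the diffusive formula identifies $\Gamma_0-\Gamma_3$ with $2\Omega_-^2\tau_1$, which cannot be negative. Equation (11) makes this difference negative in an interval of gate voltages around the point (25).

In conclusion, we have obtained the interference correction for arbitrary spin splitting and an arbitrary scattering law, and have shown that the Pikus–Pikus point is the only point of exact cancellation. Near it, the spin-dependent part is given by Eqs. (9) and (10) at every classically weak field and for any precession angle between collisions. The non-additivity is stronger than the diffusion theory suggests. Equal linear terms cancel each other, and they also suppress the antilocalization produced by their mismatch and by the cubic term.

Lastly, we note the limits of these results. Equations (9) and (10) require $\Omega_-\tau_1$ and $\Omega_3\tau_1$ to be small; otherwise Eq. (5) must be evaluated as it stands. The error bounds are absolute, so they do not fix the tail of the spin-dependent part at fields where it is already smaller than the bound. We have not computed the constant $C$ or fitted experimental data.

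---

[1] G. Dresselhaus, Phys. Rev. **100**, 580 (1955).

[2] Yu. A. Bychkov and E. I. Rashba, JETP Lett. **39**, 78 (1984).

[3] S. V. Iordanskii, Yu. B. Lyanda-Geller, and G. E. Pikus, JETP Lett. **60**, 206 (1994).

[4] F. G. Pikus and G. E. Pikus, Phys. Rev. B **51**, 16928 (1995); arXiv:cond-mat/9606112.

[5] P. J. Weigele et al., Phys. Rev. B **101**, 035414 (2020).

[6] D. C. Marinescu, P. J. Weigele, D. M. Zumbühl, and J. C. Egues, Phys. Rev. Lett. **122**, 156601 (2019).

[7] V. M. Gasparyan and A. Yu. Zyuzin, Sov. Phys. Solid State **27**, 999 (1985).

[8] A. P. Dmitriev, V. Yu. Kachorovskii, and I. V. Gornyi, Phys. Rev. B **56**, 9910 (1997).

[9] I. V. Gornyi, V. Yu. Kachorovskii, and P. M. Ostrovsky, Phys. Rev. B **90**, 085401 (2014).

[10] L. E. Golub, Phys. Rev. B **71**, 235310 (2005).

[11] M. M. Glazov and L. E. Golub, Semiconductors **40**, 1209 (2006); Semicond. Sci. Technol. **24**, 064007 (2009).

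[12] A. Hijano, S. Ilić, and F. S. Bergeret, arXiv:2311.01148; M. Kakoi, C. Miniatura, and K. Slevin, arXiv:2604.02879.

[13] B. A. Bernevig and J. Hu, arXiv:0708.3618; X. Liu, X.-J. Liu, and J. Sinova, arXiv:1102.3170; A. V. Poshakinskiy and S. A. Tarasenko, Phys. Rev. B **92**, 045308 (2015); M. Kakoi, arXiv:2611.24346.

[14] A. Bensoussan, J.-L. Lions, and G. C. Papanicolaou, Publ. RIMS Kyoto Univ. **15**, 53 (1979). For estimates in operator norm see M. Sh. Birman and T. A. Suslina, St. Petersburg Math. J. **15**, 639 (2004).

[15] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001); J. Schliemann, J. C. Egues, and D. Loss, *ibid.* **90**, 146801 (2003); B. A. Bernevig, J. Orenstein, and S.-C. Zhang, *ibid.* **97**, 236601 (2006).

[16] E. L. Ivchenko, Sov. Phys. Solid State **15**, 1048 (1973).

[17] S. Hikami, A. I. Larkin, and Y. Nagaoka, Prog. Theor. Phys. **63**, 707 (1980); B. L. Altshuler, D. Khmel'nitzkii, A. I. Larkin, and P. A. Lee, Phys. Rev. B **22**, 5142 (1980).
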